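# WARING'S PROBLEM FOR LARGE EXPONENTS AND INTEGERS OF MODERATE SIZE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $k$ and $s\ge k^{60}$ we determine, up to a factor $k^{O(k)}$, the point at which $s$ $k$-th powers begin to suffice in Waring's problem. In particular, every integer $n$ with $\exp(k^{1+\varepsilon})\le n\le\exp\exp(k^{58})$ is a sum of at most $k^{60}$ $k$-th powers. For the largest integer $T(k)$ that is not a sum of distinct $k$-th powers we prove
$$
\log T(k)=k\max_{1\le j<k}\frac{\log M(k-j)}{j+1}+O(k\log k),
$$
where $M(h)$ is the product of the primes $p$ with $p-1\mid h$.

## 1. Introduction and statement of results

Let $g(k)$ be the least $s$ such that every natural number is a sum of at most $s$ $k$-th powers of natural numbers. Let $G(k)$ be the least $s$ that serves for all sufficiently large numbers. By the work of L.E. Dickson, S.S. Pillai and K. Mahler,
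$$
g(k)=2^k+[(3/2)^k]-2 \tag{1.1}
$$
for large $k$, while I.M. Vinogradov proved that
$$
G(k)\ll k\log k \tag{1.2}
$$
(see the survey [13]). The value (1.1) is attained below $3^k$. So the number of summands needed for $n$ falls from exponential to polynomial in $k$ as $n$ grows, and one may ask where this happens. The circle method in its usual form cannot tell. Its estimates for Weyl sums of length $X=n^{1/k}$ save at most $X^{1/k}$, so they are useless until $\log n$ is as large as $k^2$.

There is a similar question for sums of distinct powers. R. Sprague [10] showed that there is a largest integer $T(k)$ which is not a sum of distinct $k$-th powers. His result was extended to polynomials by K.F. Roth and G. Szekeres [9] and by R.L. Graham [4]. P. Erdős and Graham [3] drew attention to how little is known about such thresholds. The value of $T(k)$ has been computed for $k\le8$ (see M.J. Wiener [14]), and D. Kim [5] proved that
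$$
\log T(k)\ll k^4. \tag{1.3}
$$

We answer both questions, up to a factor $k^{O(1)}$ in $n^{1/k}$. The answers depend on the arithmetic of the integers just below $k$. Put
$$
M(h)=\prod_{p-1\mid h}p ,
$$
which for even $h$ is the denominator of the $h$-th Bernoulli number. By Fermat's theorem,
$$
x^k\equiv x^j \pmod{M(k-j)}\qquad(x\in\mathbb Z,\ 1\le j<k). \tag{1.4}
$$
When $M(k-j)$ is large, (1.4) prevents sums of small $k$-th powers from meeting every residue class. Define
$$
P(k,s)=\max\Big\{1,\ \max_{1\le j<k}\Big(\frac{M(k-j)}{s}\Big)^{1/j}\Big\},\qquad
Q(k)=\max_{1\le j<k}M(k-j)^{1/(j+1)} .
$$

**THEOREM 1.** *Let $k$ be sufficiently large, let $s\ge k^{60}$ be an integer, and put $P=P(k,s)$. Every integer $n$ with*
$$
(k^{88}P)^k\le n\le \exp\exp(s/4k) \tag{1.5}
$$
*is a sum of at most $s$ $k$-th powers. If $P\ge16$, then some integer between $(P/4)^k$ and $2(P/4)^k$ is not such a sum.*

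For $k^{60}\le s\le 2^k-2$, let $N(k,s)$ be the largest integer up to $\exp\exp(s/4k)$ that is not a sum of at most $s$ $k$-th powers. Theorem 1 gives
$$
\log N(k,s)=k\log P(k,s)+O(k\log k). \tag{1.6}
$$

**THEOREM 2.** *For all sufficiently large $k$,*
$$
\tfrac12\max\{k,Q(k)\}^k\le T(k)\le \big(k^{121}Q(k)\big)^k. \tag{1.7}
$$
*In particular $\log T(k)=k\log Q(k)+O(k\log k)$.*

**Corollary.** *Let $F(k)$ denote either $\log N(k,k^{60})$ or $\log T(k)$. For large $k$,*
$$
k\log k\ll F(k)\le k\exp\Big((\log2+o(1))\frac{\log k}{\log\log k}\Big). \tag{1.8}
$$
*For each $A\ge1$ we have $F(k)\ll Ak\log k$ outside a set of $k$ of upper density $O(1/A)$. On the other hand, there is a constant $c>0$ such that for infinitely many $k$*
$$
F(k)\ge k\exp\Big(\frac{c\log k}{\log\log k}\Big). \tag{1.9}
$$

Thus the exponent $4$ in (1.3) can be replaced by $1+o(1)$. The usual order of $F(k)$ is $k\log k$, but no bound $k(\log k)^C$ holds for all $k$.

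The upper limit in (1.5) comes from a use of the greedy algorithm. I have not made (1.2) explicit so as to remove it, and nothing is claimed beyond it. The exponents $60$, $88$ and $121$ are not optimized. In particular, the method does not find the constant factor in $F(k)$ when $F(k)\asymp k\log k$.

In place of Weyl sum estimates we describe those $\theta$ for which $\theta x^k$ stays close to integers for $x$ up to a power of $k$. The nearest integers then satisfy a linear recurrence whose characteristic roots are roots of unity (Lemma 2). Comparing the values at $x$ and $mx$ bounds the denominators in the solution of this recurrence, and shows that (1.4) is essentially the only obstruction (Lemma 5).

Several ingredients are classical. Lemma 1 is the box principle argument of A. Bloch and G. Pólya [2]. The passage from near-integrality to a recurrence with small coefficients goes back to A. Thue [12] and C. Pisot [7]. Related arguments were used by S.V. Konyagin [6] for Waring's problem modulo a prime, and by X. Sun and C. Wang [11] for symmetric Boolean functions. The Fourier approach to distinct summands is that of Roth and Szekeres [9], and the last step in Section 4 is due to H.-E. Richert [8].

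## 2. The necessary lemmas

Throughout, $k$ is sufficiently large and
$$
D=k^3 .
$$
We write $\|t\|$ for the distance from $t$ to the nearest integer, and $e(t)=e^{2\pi it}$. Implied constants are absolute unless indicated. If $d(h)$ is the number of divisors of $h$, then
$$
M(h)\le\prod_{p\le h+1}p\le4^{h+1},\qquad \log M(h)\le d(h)\log(h+1)\ll_\varepsilon h^\varepsilon. \tag{2.1}
$$

Polynomials in $z$ act on sequences $U:\mathbb Z\to\mathbb C$ by $(zU)(x)=U(x+1)$. We call $U$ *admissible* if
$$
U(x)=\sum_\xi U_\xi(x)\,\xi^x, \tag{2.2}
$$
where $\xi$ runs over at most $D$ roots of unity, each of order at most $D$, and each $U_\xi$ is a polynomial of degree at most $D$. A representation of the form (2.2) is unique, and we put $U_\xi=0$ for roots that do not occur. For $X>0$ let
$$
|U|_X=\max_\xi\ \max_{0\le t\le X}|U_\xi(t)|,
$$
where $t$ is real. This is a continuous function of $X$.

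**LEMMA 1.** *There is a polynomial $c(z)$ of degree less than $D$, with coefficients in $\{0,\pm1\}$, such that $c(0)\ne0$ and $(z-1)^{k+1}\mid c(z)$.*

**Proof.** For a subset of $\{0,1,\dots,D-1\}$, the power sums of orders $0,1,\dots,k$ are integers in $[0,D^{k+1}]$. Since $(D^{k+1}+1)^{k+1}<2^D$, two different subsets have the same power sums. Subtract their generating polynomials and divide by a suitable power of $z$. ∎

**LEMMA 2.** *Let $L\ge2D^2$ be an integer, and suppose that $\|\theta x^k\|<1/D$ for $x=1,\dots,L$. Then there is a sequence $Y:\mathbb Z\to\mathbb Z$ such that $E(x)=Y(x)-\theta x^k$ is admissible, and $Y(x)$ is the integer nearest to $\theta x^k$ for $0\le x\le L$.*

**Proof.** Let $c(z)=\sum_{i=0}^{\ell}c_iz^i$ be as in Lemma 1, with $c_\ell\neq0$. Let $y(x)$ be the integer nearest to $\theta x^k$. For $1\le m\le D$ the polynomial $c(z^m)$ is divisible by $(z-1)^{k+1}$, so it annihilates $\theta x^k$. Hence, for $0\le x\le L-m\ell$, the integer $\sum_ic_i\,y(x+mi)$ has modulus less than $1$, and therefore
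$$
\sum_{i}c_i\,y(x+mi)=0. \tag{2.3}
$$

We have $c_0=\pm1$ and $c_\ell=\pm1$. So the case $m=1$ of (2.3) shows that $y(0),\dots,y(L)$ extend to a sequence $Y:\mathbb Z\to\mathbb Z$ with $c(z)Y=0$. For $m\le D$ the sequence $c(z^m)Y$ is also annihilated by $c(z)$. By (2.3) it has $\ell$ consecutive zeros, so it vanishes identically.

It follows that $Y$ is annihilated by the greatest common divisor $f(z)$ of $c(z),c(z^2),\dots,c(z^D)$ in $\mathbb Q[z]$. If $f(\xi)=0$, then $\xi\ne0$ and $\xi,\xi^2,\dots,\xi^D$ are roots of $c$. Two of these coincide, so $\xi$ is a root of unity of order less than $D$. Since $(z-1)^{k+1}\mid f(z)$, the sequence $E$ is annihilated by $f$ as well. As $\deg f<D$, it is admissible. ∎

The next lemma recovers the size of the polynomials $U_\xi$ from a short block of values of $U$.

**LEMMA 3.** *Let $U$ be admissible and $X>0$. For all $\xi$ and all $j\ge0$,*
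$$
|U_\xi^{(j)}(0)|\le(2D^2/X)^j\,|U|_X. \tag{2.4}
$$
*Suppose further that $|U|_X=|U_\zeta(t)|$ with $0\le t\le X$. Let $I\subset[0,X]$ be a block of $w\ge2D^3$ consecutive integers, all within distance $X/(8D^3)$ of $t$. Then*
$$
|U|_X\le\frac2w\Big|\sum_{x\in I}U(x)\zeta^{-x}\Big|. \tag{2.5}
$$

**Proof.** By A.A. Markov's inequality, a polynomial $u$ of degree at most $D$ satisfies $\max|u'|\le(2D^2/X)\max|u|$ on $[0,X]$. Iteration gives (2.4). The same inequality gives $|U_\xi(x)-U_\xi(t)|\le|U|_X/(4D)$ for $x\in I$.

If $\xi\ne\zeta$ both have order at most $D$, then $\xi/\zeta=e(\lambda)$ with $\|\lambda\|\ge D^{-2}$. Hence $|\sum_{x\in I}(\xi/\zeta)^x|\le D^2/2$. Therefore
$$
\Big|\frac1w\sum_{x\in I}U(x)\zeta^{-x}-U_\zeta(t)\Big|\le\Big(\frac14+\frac{D^3}{2w}\Big)|U|_X\le\frac12|U|_X ,
$$
which gives (2.5). ∎

For an algebraic number $\alpha$, let $\mathcal N(\alpha)$ be the geometric mean of the moduli of its conjugates. This function is multiplicative, and $\mathcal N(\alpha)\ge1$ if $\alpha$ is a non-zero algebraic integer.

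**LEMMA 4.** *Attach to each root of unity $\xi$ an integer $d_\xi\ge0$, with $d_\xi=0$ if $\operatorname{ord}\xi>D$. Let $\zeta$ have order $\nu\le D$, and suppose that*
$$
d_\xi\operatorname{ord}\xi\le d_\zeta\,\nu\qquad\text{for all }\xi. \tag{2.6}
$$
*Then $\Pi=\prod_{\xi\ne\zeta}(\zeta-\xi)^{d_\xi}$ satisfies $\mathcal N(\Pi)\le D^{5d_\zeta}$.*

**Proof.** Let $\omega\ne1$ be a root of unity. Then $\mathcal N(1-\omega)=p^{1/\varphi(p^b)}$ if $\omega$ has prime power order $p^b$, and $\mathcal N(1-\omega)=1$ otherwise. Hence
$$
\log\mathcal N(\Pi)=\sum_{p\le D}w_p\log p,\qquad w_p=\sum_{b\ge1}\frac1{\varphi(p^b)}\sum_{\operatorname{ord}\omega=p^b}d_{\zeta\omega}.
$$
Let $p^a\,\|\,\nu$, where $a\ge0$. By (2.6), $d_{\zeta\omega}\le d_\zeta\nu/\operatorname{ord}(\zeta\omega)$.

If $b>a$, then $\zeta\omega$ has order $\nu p^{b-a}$. These $b$ together contribute at most $d_\zeta/(p-1)$ to $w_p$. If $1\le b<a$, then $\zeta\omega$ has order $\nu$, and each such $b$ contributes at most $d_\zeta$. If $b=a\ge1$, the $p$-primary components of the roots $\zeta\omega$ are distinct $p^a$-th roots of unity. So this $b$ contributes at most
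$$
d_\zeta\,\frac{p^a}{\varphi(p^a)}\sum_{i=0}^a\frac{\varphi(p^i)}{p^i}\le(a+2)\,d_\zeta .
$$
In all cases $w_p\le d_\zeta\big(3a+1/(p-1)\big)$. Consequently
$$
\log\mathcal N(\Pi)\le d_\zeta\Big(3\log\nu+\sum_{p\le D}\frac{\log p}{p-1}\Big)\le5d_\zeta\log D. \qquad ∎
$$

We now come to the main lemma. Put
$$
W(X)=\max\Big\{1,\ \max_{1\le j<k}M(k-j)X^{-j}\Big\}.
$$

**LEMMA 5.** *Let $\theta$ be real, let $Y:\mathbb Z\to\mathbb Z$, and suppose that $E(x)=Y(x)-\theta x^k$ is admissible. If $L\ge D^{11}$ and*
$$
D^8\,|E|_L\,W(L/D^{11})<1, \tag{2.7}
$$
*then $\|\theta\|\le|E|_L\,L^{-k}$.*

**Proof.** Write $Y(x)=\sum_\xi Y_\xi(x)\xi^x$. The coefficients of the $Y_\xi$ are the unique solution of a linear system over a cyclotomic field, so they lie in that field. By uniqueness, $Y_{\sigma\xi}=\sigma Y_\xi$ for each automorphism $\sigma$ of the field.

Let $\theta_0\in\mathbb Q$ be the coefficient of $x^k$ in $Y_1$, and put
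$$
R(x)=Y(x)-\theta_0x^k .
$$
Then $R_\xi=E_\xi$ for $\xi\ne1$. The polynomial $R_1$ is $E_1$ with its term in $x^k$ deleted. It is enough to show that $R=0$. For then $\theta_0=Y(1)$ is an integer, and $|E|_L=|\theta_0-\theta|L^k$.

Suppose that $R\ne0$. Let $d_\xi=1+\deg R_\xi$, with $d_\xi=0$ if $R_\xi=0$. This number depends only on the order of $\xi$. Choose $\zeta$, of order $\nu$ say, so that (2.6) holds. Let $\Pi$ be as in Lemma 4, and put
$$
j=d_\zeta-1,\qquad \alpha=R_\zeta^{(j)}(0)\ne0 .
$$
If $\nu=1$, then $j\ne k$. Hence every conjugate of $\alpha$ has the form $E_\xi^{(j)}(0)$, and (2.4) gives
$$
\mathcal N(\alpha)\le(2D^2/L)^j\,|E|_L. \tag{2.8}
$$

Let $q$ be the least positive integer for which $q\alpha\Pi$ is an algebraic integer. It divides every other integer with this property. We shall prove that
$$
q\le D^{3(j+1)}M_j,\qquad\text{where}\quad M_j=\begin{cases}M(k-j)&\text{if }1\le j<k,\\ 1&\text{otherwise.}\end{cases} \tag{2.9}
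$$
Together with (2.8) and Lemma 4, this yields
$$
1\le\mathcal N(q\alpha\Pi)\le D^8\,|E|_L\,M_j\,(2D^{10}/L)^j\le D^8\,|E|_L\,W(L/D^{11}),
$$
which contradicts (2.7).

To prove (2.9), consider the polynomial
$$
\Psi(z)=(z-\zeta)^j\prod_{\xi\ne\zeta}(z-\xi)^{d_\xi},
$$
whose coefficients are algebraic integers. If $U(x)=\sum_\xi U_\xi(x)\xi^x$ with $\deg U_\xi<d_\xi$ for all $\xi$, then
$$
(\Psi U)(x)=U_\zeta^{(j)}(0)\,\Pi\,\zeta^{j+x}. \tag{2.10}
$$
We use this in two ways.

First, let $\nu>1$. The integer sequence $(z-1)^{k+1}Y$ equals $(z-1)^{k+1}R$. Applying $\Psi$ to it shows that $(\zeta-1)^{k+1}\alpha\Pi$ is an algebraic integer. As $\zeta-1$ divides $\nu$, we obtain
$$
q\mid\nu^{k+1}\qquad(\nu>1). \tag{2.11}
$$

Secondly, let $m$ be a natural number with $m\equiv1\pmod\nu$ and $(m,D!)=1$. The sequence
$$
U(x)=Y(mx)-m^kY(x)=R(mx)-m^kR(x)
$$
takes integer values. The map $\xi\mapsto\xi^m$ permutes the roots of unity of each order up to $D$, and it fixes $\zeta$. Hence $\deg U_\xi<d_\xi$ for all $\xi$, and $U_\zeta^{(j)}(0)=(m^j-m^k)\alpha$. By (2.10),
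$$
q\mid m^j-m^k. \tag{2.12}
$$

Put $h=|k-j|\le D$, and let $v_p$ be the $p$-adic valuation. In applying (2.12) at a prime $p$, we prescribe $m$ modulo a power of $p$, and take $m\equiv1$ modulo the part of $D!$ prime to $p$. There are four cases.

(i) *$\nu>1$ and $j=k$.* Here (2.9) follows from (2.11).

(ii) *$\nu>1$ and $j\ne k$.* By (2.11), every prime factor $p$ of $q$ divides $\nu$. If $p^a\,\|\,\nu$, take $m\equiv1+p^{a+1}\pmod{p^{a+2}}$. Then
$$
v_p(q)\le v_p(m^h-1)=a+1+v_p(h)\le2a+v_p(h).
$$
Thus $q\mid\nu^2h$, and $q\le D^3$.

(iii) *$\nu=1$ and $j=0$.* By (2.6), $R$ is constant. It equals the integer $Y(0)$, so $q=1$.

(iv) *$\nu=1$ and $j\ge1$.* Here $h\ge1$. For odd $p$, take $m$ to be a primitive root modulo $p^2$. If $p^v\mid q$ with $v\ge1$, then $p^v\mid m^h-1$, so $(p-1)p^{v-1}\mid h$. For $p=2$, take $m\equiv5\pmod 8$, which gives $v_2(q)\le2+v_2(h)$. Altogether,
$$
q\mid2hM(h).
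$$
For $j<k$ this implies (2.9) directly. For $j>k$ it implies (2.9) because $M(h)\le4^j$ by (2.1). ∎

For Theorem 1 we need to detect $\theta$ using few values of $x$, even when $L$ is much larger than any power of $k$.

**LEMMA 6.** *Let $D^{11}\le L\le e^k$. There is a set $\mathcal X$ of at most $D^8$ integers in $[1,L]$ with the following property. If $2D^8\delta\,W(L/D^{11})<1$ and $\|\theta x^k\|\le\delta$ for all $x\in\mathcal X$, then $\|\theta\|\le2\delta L^{-k}$.*

**Proof.** Put $t_i=D^7\big(1+1/(16D^3)\big)^i$ for $i\ge0$. Let $\mathcal X$ consist of the integers in $[1,D^7]$ and, for each $t_i\le L$, the $2D^3$ largest integers not exceeding $t_i$. Then $|\mathcal X|\le D^7+O(D^6k)\le D^8$.

Suppose that $D^7\le X\le L$ and $0\le t\le X$. Then $\mathcal X\cap[0,X]$ contains a block of $2D^3$ consecutive integers within distance $X/(8D^3)$ of $t$. This is clear if $t\le D^7$. Otherwise take the block ending at the largest $t_i\le t$.

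Apply Lemma 2 on the range $[0,D^7]$ to obtain $Y$ and $E$. We have $|E(x)|\le\delta$ on this range, so (2.5) gives $|E|_{D^7}\le2\delta$.

Now let $X\in[D^7,L]$ be such that $|E|_X\le1/(2D)$. Then $|E(x)|\le1/2$ for all integers $x$ in $[0,X]$. Since $E(x)+\theta x^k$ is an integer, $|E(x)|=\|\theta x^k\|$ for these $x$. By (2.5), applied to a block in $\mathcal X$, we get $|E|_X\le2\delta$.

Thus $|E|_X$ never lies in $(2\delta,1/(2D)]$ when $D^7\le X\le L$. As $2\delta<1/(2D)$, continuity gives $|E|_L\le2\delta$. The result now follows from Lemma 5. ∎

## 3. Proof of Theorem 1

Put $s_1=\min(s,4^k)$. Then $s_1\ge D^{20}$, and $P(k,s_1)=P$ by (2.1). Let
$$
L=D^{29}P,\qquad B=[s_1/(4D^9)].
$$
By (2.1) we have $L\le e^k$. Since $M(k-j)\le s_1P^j$,
$$
W(L/D^{11})=W(D^{18}P)\le s_1D^{-18}.
$$
Hence Lemma 6 applies with $\delta=1/B$. Let $\mathcal X$ be the set which it provides.

We first show that every integer $r$ with $0\le r\le L^k$ can be written as
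$$
r=\sum_{x\in\mathcal X}b_x\,x^k\qquad(b_x\in\mathbb Z,\ |b_x|\le DB). \tag{3.1}
$$
Put
$$
K(t)=\Big|\frac1B\sum_{u=0}^{B-1}e(ut)\Big|^2,\qquad \Phi(\theta)=\prod_{x\in\mathcal X}K(\theta x^k)^D .
$$
The frequencies of the trigonometric polynomial $\Phi$ are all of the form (3.1). It is therefore enough to prove that
$$
\int_{-1/2}^{1/2}\Phi(\theta)\cos(2\pi r\theta)\,d\theta>0. \tag{3.2}
$$

We have $0\le K(t)\le1$, and $K(t)\le1/4$ when $\|t\|\ge1/B$. So Lemma 6 gives
$$
\Phi(\theta)\le4^{-D}\qquad\big(2/(BL^k)<|\theta|\le1/2\big).
$$
For $|\theta|\le2/(BL^k)$ we have $\cos(2\pi r\theta)\ge1/2$. Moreover $K(t)\ge1-2\pi^2B^2t^2$, so that
$$
\Phi(\theta)\ge1-2\pi^2D^9B^2L^{2k}\theta^2\ge\tfrac12\qquad\big(|\theta|\le(D^5BL^k)^{-1}\big).
$$
The integral in (3.2) is thus at least $(2D^5BL^k)^{-1}-4^{-D}$. This is positive, because $\log(2D^5BL^k)\le k^2+O(k)<D$. Hence (3.1) holds.

Now put
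$$
V=DB\sum_{x\in\mathcal X}x^k\le s_1L^k\le(4L)^k\le(k^{88}P)^k .
$$
By (3.1), every integer in $[V,V+L^k]$ is a sum of at most $2D^9B\le s/2$ $k$-th powers.

Let $n$ satisfy (1.5). Starting from $n-V\ge0$, subtract the largest possible $k$-th power repeatedly, until the remainder is at most $L^k$. Each step replaces a remainder $r>L^k$ by one not exceeding
$$
kr^{1-1/k}\le r^{1-1/(2k)} .
$$
So there are at most $2k\log\log n\le s/2$ steps. This proves the first assertion of Theorem 1.

For the second assertion, choose $j$ such that $M=M(k-j)$ equals $sP^j$. Put $X=P/4\ge4$. Since $M\le4^k\le X^k$, the interval $[X^k,2X^k]$ contains an integer $n\equiv-1\pmod M$. Suppose that $n=x_1^k+\dots+x_t^k$ with $t\le s$. Then $x_i^j\le2X^j$ for each $i$, and (1.4) gives
$$
n\equiv\sum_ix_i^j\pmod M,\qquad 0\le\sum_ix_i^j\le2sX^j\le M/2<M-1 .
$$
This is a contradiction, and Theorem 1 follows. ∎

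## 4. Proof of Theorem 2

Write $Q=Q(k)$. We begin with the lower bound. At most $2^k$ integers below $k^k$ are sums of distinct $k$-th powers, so $T(k)\ge k^k/2$.

Suppose now that $Q\ge k$, and let $M=M(k-j)=Q^{j+1}$. Since $M(1)=2$, we have $j\le k-2$, and so $M\le Q^k/2$. By (1.4), a sum of distinct $k$-th powers which is less than $Q^k$ is congruent modulo $M$ to a non-negative integer not exceeding
$$
\sum_{x<Q}x^j\le Q^j+\frac{Q^{j+1}}{j+1}<M-1 .
$$
But $[Q^k/2,Q^k)$ contains an integer congruent to $-1$ modulo $M$. Hence $T(k)\ge Q^k/2$.

For the upper bound, let $L$ be the least multiple of $8D^3$ exceeding $D^{36}Q$, and put
$$
H=D^4L,\qquad \mu=\frac12\sum_{x=1}^Hx^k .
$$
Then $D^{40}\le H\le2D^{40}Q\le e^k$. We shall show that every integer $n$ with
$$
|n-\mu|\le H^k \tag{4.1}
$$
is a sum of distinct numbers $x^k$ with $1\le x\le H$.

We use a random subset of $[1,H]$. If its elements were chosen independently with probability $1/2$, the argument would give the exponent $1/(j+\frac12)$ in place of $1/(j+1)$. To avoid this loss we make the probabilities themselves random.

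Divide $[1,L]$ into $8D^3$ blocks $I$ of $w=L/(8D^3)$ consecutive integers. Let $\mathcal J$ be the family consisting of $\{1,\dots,H\}$ and of the sets
$$
\{mx:\ x\in I,\ x\equiv r\ (\mathrm{mod}\ \nu)\},
$$
where $m\le D^4$ is prime, $I$ is one of the blocks, and $1\le r\le\nu\le D$. Then $|\mathcal J|\le D^{10}$.

To each $J\in\mathcal J$ attach $2D$ random variables, uniformly distributed on $[-\eta,\eta]$ with $\eta=1/(8D^{11})$, all of them independent. Let $t_x$ be the sum of all the variables attached to sets containing $x$. Then $|t_x|\le1/4$. Given these variables, select each $x\le H$ independently with probability $\frac12+t_x$. Let $Z$ be the sum of the $k$-th powers of the selected numbers. We have
$$
\mathbb P(Z=n)=\int_{-1/2}^{1/2}\Phi(\theta)\,e\big(\theta(\mu-n)\big)\,d\theta, \tag{4.2}
$$
where now
$$
\Phi(\theta)=\mathbb E\,e\big(\theta(Z-\mu)\big)=\mathbb E\prod_{x=1}^H\big(\cos\pi\theta x^k+2it_x\sin\pi\theta x^k\big).
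$$

For real $a$ and complex $t$ with $|t|\le1/4$,
$$
\begin{aligned}
|\cos a+2it\sin a|^2&=1-(1-4|t|^2)\sin^2a-2\operatorname{Im}t\,\sin2a\\
&\le\exp\big(-\tfrac34\sin^2a-2\operatorname{Im}t\,\sin2a\big).
\end{aligned} \tag{4.3}
$$
Taking $t$ real, we obtain
$$
|\Phi(\theta)|\le\exp\Big(-\sum_{x=1}^H\|\theta x^k\|^2\Big). \tag{4.4}
$$

Next fix $J\in\mathcal J$, and suppose that $\sigma_J=\sum_{x\in J}\sin2\pi\theta x^k$ is not zero. The product defining $\Phi$ is a polynomial in the $2D$ variables attached to $J$. For each such variable $u$, replace the segment $[-\eta,\eta]$ by the semicircle $|u|=\eta$, $\sigma_J\operatorname{Im}u\ge0$. We still have $|t_x|\le1/4$, so (4.3) gives
$$
|\Phi(\theta)|\le\Big(\frac12\int_0^\pi e^{-\eta|\sigma_J|\sin\phi}\,d\phi\Big)^{2D}\le\Big(\frac{\pi}{2\eta|\sigma_J|}\Big)^{2D}. \tag{4.5}
$$

We claim that, with $\theta_1=D^{13}H^{-k-1}$,
$$
|\Phi(\theta)|\le e^{-D}\qquad(\theta_1<|\theta|\le1/2). \tag{4.6}
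$$
Suppose that $|\theta|\le1/2$ and $|\Phi(\theta)|>e^{-D}$. Let $\epsilon(x)$ be $\theta x^k$ minus its nearest integer. By (4.4) and (4.5),
$$
\sum_{x=1}^H\epsilon(x)^2\le D \tag{4.7}
$$
and $|\sigma_J|\le D^{12}$ for all $J$. Since $|\sin y-y|\le y^2/2$, it follows that
$$
\Big|\sum_{x\in J}\epsilon(x)\Big|\le D^{12}\qquad(J\in\mathcal J). \tag{4.8}
$$

By (4.7), at most $D^3$ integers $x\le H$ have $|\epsilon(x)|\ge1/D$. Each of them has at most $2k$ prime factors. As $\pi(D^4)>2kD^3+2$, there are distinct primes $m,m'\le D^4$ dividing none of them.

Lemma 2 therefore applies to $\theta m^k$ on $[0,L]$. It gives an admissible sequence $E$ with $E(x)=-\epsilon(mx)$ for $0\le x\le L$. Apply (2.5) with $X=L$ and a suitable one of the blocks $I$. Splitting the sum into residue classes modulo the order of $\zeta$ and using (4.8), we find that
$$
|E|_L\le2D^{13}/w\le D^{17}/L .
$$
Since $M(k-j)\le Q^{j+1}$ and $Q\ge1$,
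$$
D^8\,|E|_L\,W(L/D^{11})\le\max_{j\ge0}\big(D^{25}Q/L\big)^{j+1}<1 .
$$
Lemma 5 now gives $\|\theta m^k\|\le L^{-k}$. In the same way $\|\theta m'^k\|\le L^{-k}$.

Let $a$ and $a'$ be the integers nearest to $\theta m^k$ and $\theta m'^k$. Then
$$
|am'^k-a'm^k|\le(m^k+m'^k)L^{-k}<1 .
$$
Hence $am'^k=a'm^k$, so $m^k\mid a$, and therefore $|\theta|\le(2L)^{-k}$.

If $|\theta|>1/(8H^k)$, then $X=(8|\theta|)^{-1/k}$ lies in $[L,H]$. Every integer $x$ in $[X-X/k,X]$ then has $1/32\le|\theta|x^k\le1/8$. There are at least $L/k-1$ such $x$, which contradicts (4.7).

So $|\theta|\le1/(8H^k)$, and $\epsilon(x)=\theta x^k$ for all $x\le H$. Now (4.8) with $J=\{1,\dots,H\}$ gives $|\theta|\le(k+1)D^{12}H^{-k-1}\le\theta_1$. This proves (4.6).

It remains to treat $|\theta|\le\theta_1$. For small real $a$ and real $t$ with $|t|\le1/4$,
$$
\cos a+2it\sin a=\exp\big(2ita+O(a^2)\big).
$$
Also $\sum_{x\le H}(\theta x^k)^2\le D^{26}/H$, and $|\theta(\mu-n)|\le D^{13}/H$ by (4.1). Therefore
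$$
\Phi(\theta)\,e\big(\theta(\mu-n)\big)=\Phi_0(\theta)+O(D^{26}/H).
$$
Here, with $s_J=\sum_{x\in J}x^k$,
$$
\Phi_0(\theta)=\mathbb E\,e\Big(\theta\sum_{x\le H}t_xx^k\Big)=\prod_{J\in\mathcal J}\Big(\frac{\sin2\pi\eta\theta s_J}{2\pi\eta\theta s_J}\Big)^{2D}\ge0 .
$$
If $|\theta|\le\frac12H^{-k-1}$, then $|\theta\sum t_xx^k|\le1/8$, so $\Phi_0(\theta)\ge1/2$. From (4.2) and (4.6) we conclude that
$$
\mathbb P(Z=n)\ge H^{-k-1}\big(\tfrac12-O(D^{39}/H)\big)-e^{-D}>0,
$$
since $D^{40}\le H\le e^k$. Thus every integer $n$ in (4.1) is represented.

The range (4.1) contains at least $2H^k\ge(H+1)^k$ consecutive integers. Suppose that, for some $y\ge H$, a run of at least $(y+1)^k$ consecutive integers is represented using only bases up to $y$. Allowing the base $y+1$ extends this run to the right, to length at least $2(y+1)^k\ge(y+2)^k$. By induction, every integer $n\ge\mu$ is a sum of distinct $k$-th powers. Hence
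$$
T(k)\le H^{k+1}\le(2ek^{120}Q)^k\le(k^{121}Q)^k,
$$
and Theorem 2 follows. ∎

## 5. Proof of the Corollary

Put
$$
\beta(k)=\max_{1\le j<k}\frac{\log M(k-j)}{j}.
$$
Then
$$
\beta(k)-60\log k\le\log P(k,k^{60})\le\beta(k),\qquad \tfrac12\beta(k)\le\log Q(k)\le\beta(k).
$$

Let $X=[k/120]$. At most $(k^{60}+1)^X<X^k/4$ integers below $X^k$ are sums of at most $k^{60}$ $k$-th powers. Hence $N(k,k^{60})\ge X^k/2$. Combining this with (1.6) and (1.7), we obtain, for both choices of $F$,
$$
F(k)\asymp k\big(\log k+\beta(k)\big). \tag{5.1}
$$
The bounds (1.8) follow from (5.1), (2.1) and the classical estimate
$$
d(h)\le\exp\Big((\log2+o(1))\frac{\log h}{\log\log h}\Big).
$$

Next, for given $h$, at most $\log M(h)/(A\log x)$ integers $j\ge1$ satisfy $\log M(h)>jA\log x$. So the number of $k\le x$ with $\beta(k)>A\log x$ is at most
$$
\frac1{A\log x}\sum_{h\le x}\log M(h)\le\frac{x}{A\log x}\sum_{p\le x+1}\frac{\log p}{p-1}\ll\frac xA .
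$$
Since $\log x\le2\log k$ for $\sqrt x\le k\le x$, this gives the statement about upper density.

Finally, L.M. Adleman, C. Pomerance and R.S. Rumely [1, Proposition 10] proved that there is a constant $c'>0$ such that, for infinitely many $h$, more than $\exp(c'\log h/\log\log h)$ primes $p$ satisfy $p-1\mid h$. For $k=h+1$ we have $\beta(k)\ge\log M(h)$. So (1.9) follows from (5.1), with any $c<c'$. ∎
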